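\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\HH}{HH}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Wc{\mathcal{W}}
\newcommand\Zc{\mathcal{Z}}
\newcommand\Cl{C\ell}
\newcommand\SVect{\mathcal{SV}ect}
\newcommand\DG{\mathcal{DG}}
\newcommand\Bord[1]{\mathcal{B}ord_2^{\,#1}}

\title{Faithful topological field theories\\ on $r$-spin surfaces}
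\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge1$ we construct a fully extended two-dimensional $r$-spin topological field theory whose closed part is a faithful functor to super vector spaces. It is assembled from $m$-spin theories attached to the quivers $A_{m-1}$, the first of which is the theory of Runkel and Szegedy computing the Arf invariant. For framed surfaces ($r=0$) we prove that no faithful theory with values in super vector spaces exists. For $r\ge3$ we also determine all partition functions of $r$-spin theories in super vector spaces, and show that each of them comes from a fully extended theory.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsubsection*{$r$-spin topological field theories and the Arf invariant}

Let $r\in\Zb_{\ge0}$. An $r$-spin structure on an oriented surface lifts its frame bundle to the connected cover of $SO(2)$ with deck group $\Zb_r=\Zb/r\Zb$. For $r=0$ this amounts to a framing. Compact $r$-spin surfaces with parametrised boundary, up to diffeomorphism, are the morphisms of a symmetric monoidal category $\Bord{r}$. By an \textsl{$r$-spin topological field theory} (TFT) we mean a symmetric monoidal functor
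\[
\Zc:\Bord{r}\longrightarrow\SVect
\]
to complex super vector spaces.

Runkel and Szegedy \cite{RS} obtain $r$-spin TFTs from separable Frobenius algebras by a state sum. For even $r$ and the Clifford algebra $\Cl=\Cb\oplus\Cb\theta$, with $\theta$ odd and $\theta^2=1$, they prove \cite[Thm.\,1.3]{RS} that
\begin{equation}\label{eq:RS}
\Zc_{\Cl}(\Sigma)(\theta^{\lambda_1}\otimes\dots\otimes\theta^{\lambda_b})=2^{1-g}(-1)^{\Arf(\Sigma)}
\end{equation}
whenever $\Sigma$ is connected of genus $g$ with ingoing boundary labels $\lambda_1,\dots,\lambda_b\in\Zb_r$.

In genus $0$ and $1$ there are further invariants. The present paper asks how much of $\Bord{r}$ can be seen by a TFT which, like a state sum, is determined by local data. We call a TFT \textsl{extendable} if it is the closed part of a fully extended TFT with values in $\Zb_2$-graded dg algebras (Section~\ref{sec:ext}). In this setting separable algebras are replaced by homologically smooth ones.

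\subsubsection*{TFTs computing all invariants}

If $m$ divides $r$, an $m$-spin TFT can be evaluated on $r$-spin bordisms. Our first result places \eqref{eq:RS} in a sequence of TFTs which together compute every invariant of a connected $r$-spin bordism (Proposition~\ref{prop:W} and Theorem~\ref{thm:conn}).

\begin{theorem}\label{intro:1}
There are extendable $m$-spin TFTs $\Wc^m$, $m\ge2$, with $\Wc^2\cong\Zc_{\Cl}$ and the following property. For any $r\ge0$, two connected $r$-spin bordisms with the same source, target and genus are equal in $\Bord{r}$ if and only if $\Wc^m$ takes the same value on them for all $m\ge2$ dividing $r$.
\end{theorem}

The theory $\Wc^m$ assigns to a point the tensor product of $\Cl$ with the path algebra of the quiver $A_{m-1}$. The idea that fractional Calabi--Yau categories should give interesting $r$-spin TFTs is due to Carqueville and Szegedy, who propose it in the introduction of \cite{CS}. We rely on their $r$-spin cobordism hypothesis. They also compute the torus invariants of a Landau--Ginzburg orbifold. That example is presumably a close relative of $\Wc^m$, but we neither use nor prove such a relation.

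\subsubsection*{A faithful TFT}

The main result is the following (Theorems~\ref{thm:faithful} and~\ref{thm:framed}).

\begin{theorem}\label{intro:2}
A faithful symmetric monoidal functor $\Bord{r}\to\SVect$ exists if and only if $r\ge1$. For every $r\ge1$ it can be chosen to be extendable.
\end{theorem}

So for $r\ge1$ a single TFT separates all $r$-spin bordisms, with arbitrary boundary and any number of components.

The closest earlier result is that of Carqueville, Meir and Szegedy \cite{CMS}. They raise the question of separating all morphisms of $\Bord{r}$, and in \cite[Thm.\,1.1]{CMS} they construct non-extended TFTs whose scalar invariants separate closed $r$-spin surfaces. They also show that for $r>2$ this requires non-semisimplicity. From them we take the strategy of combining simple TFTs by direct sums and tensor products. Theorem~\ref{intro:2} adds bordisms with boundary, which carry invariants that closed surfaces do not have, the extension to points, and the obstruction at $r=0$. For $r=1$ a faithful TFT was found by Gajovi\'c, Petri\'c and Telebakovi\'c \cite{GPT}. As in their work, we recover the closed components of a bordism by a multiplicative independence argument.

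\subsubsection*{Partition functions}

The main question of \cite{CMS} is which functions on closed surfaces come from TFTs. It is answered there when the target may be any rigid abelian category with finite-dimensional Hom spaces, generalising \cite{KOK}. In that setting the values on tori are unconstrained. The theories $\Wc^m$ allow us to answer the question for the target $\SVect$ (Section~\ref{sec:part}). Up to diffeomorphism there is one $r$-spin torus $T_d$ for each divisor $d$ of $r$.

\begin{theorem}\label{intro:3}
Let $r\ge1$ and let $\varphi$ be a complex function on the diffeomorphism classes of closed connected $r$-spin surfaces of genus $g\ge1$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is given by a TFT $\Bord{r}\to\SVect$.
\item $\varphi$ is given by an extendable TFT.
\item There are integers $n_m$, $m\mid r$, and finite lists $(x_i)$, $(y_j)$ in $\Cb^\times$, the second one empty if $r$ is odd, such that
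\begin{align}
\varphi(T_d)&=\sum_{m\mid d}m\,n_m&&\text{for all } d\mid r\ ,\label{eq:part1}\\
\varphi(\Sigma)&=\sum_i x_i^{\,g-1}+(-1)^{\Arf(\Sigma)}\sum_j y_j^{\,g-1}&&\text{for } g\ge2\ .\label{eq:part2}
\end{align}
\end{enumerate}
\end{theorem}

For $r\ge3$ the sphere has no $r$-spin structure, so the theorem covers all closed surfaces. The invertible TFTs were classified earlier in \cite{Sz2}.

\subsubsection*{Structure of this paper}

Section~\ref{sec:bord} lists a complete set of invariants of connected bordisms and recalls the algebraic structure carried by a TFT. In Section~\ref{sec:constr} we construct and evaluate $\Wc^m$. Theorems~\ref{intro:2} and~\ref{intro:3} are proved in Sections~\ref{sec:faithful} and~\ref{sec:part}. The Dehn twist calculations needed in Section~\ref{sec:bord} are collected in Appendix~\ref{app}.

\section{Invariants of $r$-spin bordisms}\label{sec:bord}

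In this section we fix coordinates for connected $r$-spin bordisms, say when two of them are equal in $\Bord{r}$ (Proposition~\ref{prop:class}), and derive some trace formulas (Lemma~\ref{lem:trace}). Our conventions are those of \cite[Sec.\,2]{RS}. Every integer divides $0$, greatest common divisors are non-negative, and $[P]$ is $1$ or $0$ according to whether the statement $P$ holds.

\subsection{Connected $r$-spin bordisms}\label{sec:coord}

Objects of $\Bord{r}$ are finite lists of circles with labels $\lambda\in\Zb_r$. The disc gives bordisms $\emptyset\to(0)$ and $(2)\to\emptyset$, and the circle $\lambda$ has the dual $2-\lambda$. Monoidal functors preserve duals. To decide whether a TFT separates two bordisms we may therefore assume that all boundary components are ingoing.

Fix a connected surface of genus $g$ with $b$ parametrised ingoing boundary components, labelled $\lambda_1,\dots,\lambda_b$. Let $\alpha_i,\beta_i$ be the standard curves on the $i$th handle. For $j<b$ let $c_j$ be the standard arc, disjoint from these curves, from the $b$th to the $j$th boundary component. Write $\zeta(\gamma)\in\Zb_r$ for the holonomy of an $r$-spin structure along the tangent frame of $\gamma$. By \cite[Props.\,2.21 and 2.23]{RS}, $r$-spin structures with the given labels exist if and only if
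\begin{equation}\label{eq:exist}
\lambda_1+\dots+\lambda_b\equiv2-2g\pmod r\ ,
\end{equation}
and their isomorphism classes, including the boundary parametrisation, correspond bijectively to tuples
\[
(s,t;u)\in\Zb_r^g\times\Zb_r^g\times\big(\Zb_r^b/\langle(1,\dots,1)\rangle\big)\ ,
\]
where $\zeta(\alpha_i)=s_i$, $\zeta(\beta_i)=t_i$ and $\zeta(c_j)=u_j-u_b+1$. Raising $u_j$ by one composes the $j$th boundary parametrisation with a generating deck transformation.

We write $T(s,t)$ for the closed torus with holonomies $s,t$, and $T_d:=T(d,0)$. The mapping class group $SL_2(\Zb)$ acts linearly on $(s,t)$, so $T(s,t)\cong T_{\gcd(s,t,r)}$.

If $m\mid r$, dividing the $r$-spin bundle by $m\Zb_r$ gives a symmetric monoidal functor $\Bord{r}\to\Bord{m}$ which reduces labels and holonomies modulo $m$. We use the same symbol for an $m$-spin TFT and its pull-back to $\Bord{r}$.

\subsection{A complete set of invariants}

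\begin{definition}\label{def:inv}
Let $\Sigma$ be the connected bordism with coordinates $(s,t;u)$.
\begin{enumerate}
\item If $r$ is even, its \textsl{Arf invariant} is
\[
\Arf(\Sigma)=\sum_{i=1}^g(s_i+1)(t_i+1)+\sum_{j=1}^bu_j\lambda_j\ \in\Zb_2\ .
\]
\item If $g=1$, put $\ell=\gcd(r,\lambda_1,\dots,\lambda_b)$. The \textsl{divisor} of $\Sigma$ is $d(\Sigma)=\gcd(\ell,s,t)$.
\item If $g=0$, call a triple $(m,i,j)$ with $2\le m\mid r$ and $i<j$ \textsl{cylindrical} if, modulo $m$, we have $\lambda_i\equiv\lambda_j\equiv1$ and all other labels vanish. The corresponding \textsl{twist} of $\Sigma$ is $u_i-u_j\in\Zb_m$.
\end{enumerate}
\end{definition}

By \eqref{eq:exist}, the formula in Part~1 agrees with that of \cite[Sec.\,4]{RS}.

\begin{proposition}\label{prop:class}
Let $r\ge0$. Two connected bordisms $(\lambda_1,\dots,\lambda_b)\to\emptyset$ of the same genus are equal in $\Bord{r}$ if all quantities in Definition~\ref{def:inv} which apply to them agree.
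\end{proposition}

For $g\ge2$ this is \cite[Thm.\,2.9]{Ra}, and \cite{GG} in the closed case. In low genus the orbits have also been determined, for framed surfaces of genus one in \cite{Ka} and as a count for all $r,g,b$ in \cite{Sz1}. We need the explicit invariants above, so we prove the cases $g\le1$ in Appendix~\ref{app}.

\subsection{The algebra of a TFT}\label{sec:alg}

Let $\Zc$ be an $r$-spin TFT, $r\ge0$, and let $\Zc_\lambda$ be its value on the circle $\lambda$. By \cite{SS}, $r$-spin TFTs are equivalent to closed $\Lambda_r$-Frobenius algebras (the index used there is $1-\lambda$). We need the following parts of this statement.
\begin{itemize}
\item Pairs of pants and a disc make $\bigoplus_\lambda\Zc_\lambda$ an associative $\Zb_r$-graded superalgebra with unit $1\in\Zc_0$. The other disc gives $\varepsilon:\Zc_2\to\Cb$, and $\varepsilon(xy)$ is a perfect pairing between the finite-dimensional spaces $\Zc_\lambda$ and $\Zc_{2-\lambda}$. The algebra and $\varepsilon$ determine $\Zc$ up to isomorphism.
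\item A generating deck transformation acts as an algebra automorphism $N$ with $N^r=\id$ and $N^{1-\lambda}=\id$ on $\Zc_\lambda$. In particular, $N$ is trivial on $\Zc_0$ and $\Zc_2$. For homogeneous $x\in\Zc_\lambda$ and $y\in\Zc_\kappa$,
\begin{equation}\label{eq:comm}
xy=(-1)^{|x||y|}N^\lambda(y)\,x\ .
\end{equation}
\end{itemize}
The torus $T(s,t)$ with a disc removed is a bordism $\emptyset\to(2)$. It defines an even element $h_{s,t}\in\Zc_2$, which we call a \textsl{handle element}.

\begin{lemma}\label{lem:trace}\leavevmode
\begin{enumerate}
\item $\str(N^t|_{\Zc_\lambda})=\Zc(T_{\gcd(1-\lambda,t,r)})$. In particular, $\Zc(T_d)=\sdim\Zc_{1-d}=\str(N^d|_{\Zc_1})$.
\item The value of $\Zc$ on the closed surface with coordinates $(s,t)$ is $\varepsilon(h_{s_1,t_1}\cdots h_{s_g,t_g})$.
\item If $h$ is a handle element and $z\in\Zc_0$ is homogeneous and nilpotent, then $\varepsilon(hz)=0$.
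\end{enumerate}
\end{lemma}

\begin{proof}
The categorical trace in $\Bord{r}$ glues the outgoing to the ingoing boundary. Applied to the cylinder $N^t$ on the circle $\lambda$, it gives a torus with holonomies $\pm(1-\lambda)$ and $\pm t$. This proves Part~1.

By Section~\ref{sec:coord}, connected bordisms of genus zero with the same labels differ only by deck transformations on the boundary. Part~2 follows by cutting off the handles, since $N$ is trivial on $\Zc_2$.

The map $z\mapsto\varepsilon(hz)$ is the value of $\Zc$ on a torus with one ingoing boundary component. Cutting this torus along a non-separating curve leaves a pair of pants $(0,\kappa)\to(\kappa)$, whose value is $z\otimes x\mapsto N^n(zx)$ for some $n$. For even $z$, the number $\varepsilon(hz)$ is thus the supertrace of $x\mapsto N^n(zx)$. This operator is nilpotent because $N(z)=z$. For odd $z$ we have $\varepsilon(hz)=0$ by parity.
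\end{proof}

\section{Construction of $r$-spin TFTs from quivers}\label{sec:constr}

We first recall how dg algebras give fully extended TFTs. We then construct the theories $\Wc^m$ and show that they compute the invariants of Definition~\ref{def:inv}.

\subsection{Extendable TFTs}\label{sec:ext}

Let $\DG$ be the symmetric monoidal 2-category whose objects are $\Zb_2$-graded complex dg algebras and whose morphism categories are the derived categories of bimodules. Composition is the derived tensor product. This is the homotopy 2-category of the Morita $(\infty,2)$-category \cite{Lu,Hau} over $\Cb[v^{\pm1}]$, with $v$ of degree two. Taking cohomology identifies the endomorphisms of the unit object with super vector spaces. We write $\Pi$ for the parity shift.

\begin{definition}
Let $r\ge1$. An $r$-spin TFT is \textsl{extendable} if it is isomorphic to the restriction, to endomorphisms of $\emptyset$, of a symmetric monoidal 2-functor from the $r$-spin bordism 2-category of \cite{CS} to $\DG$.
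\end{definition}

A dg algebra $B$ is \textsl{proper} if its cohomology is finite-dimensional, and \textsl{smooth} if it is perfect over $B^e=B\otimes B^{\mathrm{op}}$. A smooth and proper $B$ is fully dualisable in $\DG$. Its Serre automorphism $S$ is the bimodule $B^*=\mathrm{Hom}_\Cb(B,\Cb)$, or the inverse of this bimodule, depending on conventions \cite[Secs.\,4.1--4.2]{Lu}. The choice will not matter.

\begin{theorem}[{$r$-spin cobordism hypothesis \cite{CS}}]\label{thm:CH}
Let $r\ge1$. A fully dualisable object $B$ of a symmetric monoidal 2-category, together with an isomorphism $S^r\cong\id_B$, determines a fully extended $r$-spin TFT with value $B$ on the point.
\end{theorem}

The closed part of this TFT is described in \cite[Sec.\,3]{CS}. The circle $\lambda=1$ is the trace of the identity of the point, and the other circles arise from it by inserting full rotations of the frame, each of which is sent to $S^{\pm1}$. Traces in $\DG$ are Hochschild homology, $\HH(B,M)=H(B\otimes^L_{B^e}M)$, so
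\begin{equation}\label{eq:HH}
\Zc_\lambda\cong\HH\big(B,S^{\pm(1-\lambda)}\big)\ .
\end{equation}
The circle $\lambda=0$ is the composite of the evaluation with its adjoint, and the pair of pants is induced by the adjunction. Hence the algebra $\Zc_0$ is the Hochschild cohomology algebra $\HH^*(B)=\mathrm{Ext}^*_{B^e}(B,B)$. We use this last fact only in Section~\ref{sec:real}.

The tensor product of TFTs is defined pointwise. The direct sum $\Zc\oplus\Zc'$ has state spaces $\Zc_\lambda\oplus\Zc'_\lambda$. On a connected bordism it is $\Zc(\Sigma)+\Zc'(\Sigma)$, extended by zero to mixed tensors. For $x\in\Cb^\times$ with a chosen square root, the \textsl{Euler theory} $\Ec^x$ sends every object to $\Cb$ and a bordism $\Sigma$ to $x^{-\chi(\Sigma)/2}$. We take $\Ec^1$ to be the trivial theory.

\begin{lemma}\label{lem:closure}
Euler theories are extendable. So are pull-backs, tensor products and direct sums of extendable TFTs.
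\end{lemma}

\begin{proof}
To extend $\Ec^x$, send all objects and 1-morphisms to $\Cb$, and a surface with corners $\Sigma$ with source 1-manifold $Y$ to $x^{(\chi(Y)-\chi(\Sigma))/2}$. The exponent is additive under both compositions and under disjoint union. Pull-backs and tensor products are defined for extended theories in the same way as for closed ones.

For the direct sum, call a decomposition $M=M'\sqcup M''$ of a manifold into unions of components a \textsl{colouring}, and assign $\Zc(M')\otimes\Zc'(M'')$ to it. Send a 0-manifold to the product of these algebras over all colourings. Send a 1-bordism to the direct sum of these bimodules, each supported on the factors given by the induced colouring of its ends. Send a 2-bordism to the sum of these maps, each placed between the summands given by the induced colourings of source and target.

A colouring of a glued manifold is a pair of colourings of the pieces which agree along the common boundary. Correspondingly, a tensor product over a finite product of algebras is the direct sum of the tensor products over the factors, and maps between direct sums compose as matrices. We thus get a symmetric monoidal 2-functor, whose coherence isomorphisms are those of $\Zc$ and $\Zc'$ on each summand. Its closed part is $\Zc\oplus\Zc'$.
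\end{proof}

\subsection{The TFT of the quiver $A_{m-1}$}

Let $m\ge2$ and let $A$ be the path algebra of the linearly oriented quiver with $m-1$ vertices, placed in even degree. By a result of Kreines and Kontsevich, in the form of \cite[Thm.\,4.1]{MY}, there is an isomorphism
\begin{equation}\label{eq:fCY}
(A^*)^{\otimes^L_A\,m}\cong A[m-2]
\end{equation}
in the derived category of $A$-bimodules. The next lemma is a variant of Happel's trace formula \cite{Hap}.

\begin{lemma}\label{lem:lef}
For $a\ge0$, the Euler characteristic of $\HH\big(A,(A^*)^{\otimes^L_A\,a}\big)$ is $(-1)^a\big(m[m\mid a]-1\big)$.
\end{lemma}

\begin{proof}
Let $M$ be a bounded complex of finite-dimensional bimodules. We claim that the Euler characteristic of $\HH(A,M)$ is the trace of $M\otimes^L_A-$ on $K_0(A)$. Both numbers are additive in $M$, and $A^e$ has finite global dimension. It therefore suffices to take $M=Ae_i\otimes e_jA$ with vertex idempotents $e_i,e_j$. Then $\HH(A,M)=e_jAe_i$, and the map on $K_0(A)$ sends the class of $X$ to $\dim(e_jX)$ times the class of $Ae_i$. Its trace is $\dim e_jAe_i$, as claimed.

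Identify $K_0(A)$ with the vectors of sum zero in the lattice with basis $f_0,\dots,f_{m-1}$, the $i$th simple module being $f_i-f_{i-1}$. Number the vertices so that its projective cover has class $f_i-f_0$ and its injective hull has class $f_{m-1}-f_{i-1}$. The functor $A^*\otimes^L_A-$ sends the former module to the latter. It hence acts as $-c$, where $c$ is the cyclic permutation $f_i\mapsto f_{i-1}$. The trace of $c^a$ is $m[m\mid a]$ on the whole lattice, and one less on the vectors of sum zero.
\end{proof}

\begin{proposition}\label{prop:W}
For each $m\ge2$ there is an extendable $m$-spin TFT $\Wc^m$ such that
\begin{enumerate}
\item $\Wc^m(T(s,t))=1-m\,[\,m\mid s\text{ and }m\mid t\,]$,
\item $N$ has order exactly $m$ on $\Wc^m_1$,
\item $\Wc^2\cong\Zc_{\Cl}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=A\otimes\Cl$ with zero differential. It is finite-dimensional, and it is smooth because $A$ is smooth and $\Cl$ is separable. The odd functional $1\mapsto0$, $\theta\mapsto1$ is a non-degenerate supersymmetric trace on $\Cl$, so $\Cl^*\cong\Pi\Cl$ as bimodules. Together with \eqref{eq:fCY} this gives
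\[
(B^*)^{\otimes^L_B\,m}\cong\Pi^{m-2}A\otimes\Pi^m\Cl\cong B\ .
\]
Let $\Wc^m$ be the closed part of the TFT provided by Theorem~\ref{thm:CH}.

The supercommutator of $\theta$ with itself is $2$, so $\HH(\Cl,\Cl)$ is the odd line $\Cb\theta$. By the K\"unneth formula and Lemma~\ref{lem:lef},
\[
\sdim\HH\big(B,(B^*)^{\otimes^L_B\,a}\big)=(-1)^a\big(m[m\mid a]-1\big)\cdot(-1)^{a+1}=1-m[m\mid a]\ .
\]
As a function on $\Zb_m$ this is invariant under $a\mapsto-a$. Thus \eqref{eq:HH} gives $\sdim\Wc^m_{1-a}=1-m[m\mid a]$, and Part~1 follows from Lemma~\ref{lem:trace}\,(1). The same lemma shows that $N^t$ has supertrace $1-m[m\mid t]$ on $\Wc^m_1$. This equals the supertrace of the identity only if $m\mid t$, which proves Part~2.

For $m=2$ we have $B=\Cl$, so $\Wc^2_0$ is an even line and $\Wc^2_1$ is an odd line. The pairing on $\Wc^2_1$ is perfect, so the algebra of $\Wc^2$ is $\Cl$, with some counit $\varepsilon(1)\ne0$. The algebra of $\Zc_{\Cl}$ is $\Cl$ with $\varepsilon(1)=2$. Tensoring with $\Ec^x$ divides $\varepsilon(1)$, the value on the sphere, by $x$, and it affects neither Part~1 nor Part~2. We normalise $\Wc^2$ in this way so that $\varepsilon(1)=2$. Then $\Wc^2\cong\Zc_{\Cl}$.
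\end{proof}

For even $r$ we put $\Ac:=\Wc^2\otimes\Ec^2$. By \eqref{eq:RS}, $\Ac(\Sigma)=(-1)^{\Arf(\Sigma)}$ on closed connected surfaces. For odd $r$ we put $\Ac:=\Ec^1$.

\subsection{Evaluation on connected $r$-spin bordisms}

\begin{theorem}\label{thm:conn}
Let $r\ge0$, and fix a genus and ingoing boundary labels. For a connected bordism $\Sigma$ of this type, the maps $\Wc^m(\Sigma)$ with $2\le m\mid r$ determine all quantities in Definition~\ref{def:inv}. Hence they determine $\Sigma$ as a morphism of $\Bord{r}$.
\end{theorem}

\begin{proof}
If $r$ is even, $\Wc^2(\Sigma)$ determines the Arf invariant by \eqref{eq:RS}.

Let $g=1$ and $2\le m\mid\ell$. Modulo $m$ all labels vanish. We can therefore glue a disc to each boundary component, which gives the $m$-spin torus $T(s,t)$. So
\begin{equation}\label{eq:divisor}
\Wc^m(\Sigma)(1\otimes\dots\otimes1)=1-m\,[\,m\mid d(\Sigma)\,]\ .
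\end{equation}
As $d(\Sigma)$ divides $\ell$, these numbers determine it.

Let $g=0$ and let $(m,i,j)$ be cylindrical. Insert $1\in\Wc^m_0$ in all arguments of $\Wc^m(\Sigma)$ except the $i$th and the $j$th, and call the resulting bilinear form on $\Wc^m_1$ $\omega_u$. It is the value of a cylinder with two ingoing boundary components. Such a form is $\varepsilon(N^n(x)y)$ for some $n$, so it is non-degenerate and $N$-invariant. Since $N(1)=1$, changing the boundary parametrisation gives
\[
\omega_u(x,y)=\omega_0\big(N^{\pm u_i}x,N^{\pm u_j}y\big)=\omega_0\big(N^{\pm(u_i-u_j)}x,y\big)\ ,
\]
with one fixed sign throughout. By Proposition~\ref{prop:W}\,(2), $\omega_u$ determines $u_i-u_j$ modulo $m$.

The last statement now follows from Proposition~\ref{prop:class}.
\end{proof}

This completes the proof of Theorem~\ref{intro:1}.

\section{Faithful $r$-spin TFTs}\label{sec:faithful}

In this section we combine the $\Wc^m$ with Euler theories to obtain a faithful TFT for $r\ge1$. We then split an arbitrary TFT into local summands and deduce that for $r=0$ there is no faithful one.

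\subsection{A faithful TFT for $r\ge1$}

Let $K\subset\Cb$ be the field generated by the values of the $\Wc^m$, $2\le m\mid r$, on closed $r$-spin surfaces. It is countable, so there are $x_1,x_2,x_3\in\Cb$ which are algebraically independent over $K$. Put
\[
\Vc=\Ec^{x_1}\oplus\Ec^{x_2}\oplus(\Ec^{x_3}\otimes\Ac)\oplus\bigoplus_{2\le m\mid r}(\Wc^m)^{\oplus2^m}\ .
\]
The integers $f(d)=\Vc(T_d)$, $d\mid r$, are pairwise distinct. Indeed, for $d<d'$ Proposition~\ref{prop:W}\,(1) gives
\[
f(d)-f(d')\ \ge\ d'\,2^{d'}-\sum_{m=2}^{d'-1}m\,2^m-2\ >\ 0\ .
\]
Choose distinct primes $p_d$, $d\mid r$, larger than all differences of these integers. By the Chinese remainder theorem there is an integer $c\ge1$ such that for every $d$ the number $c+f(d)$ is positive and divisible by $p_d$. Define
\[
\Fc=\Vc\oplus(\Ec^1)^{\oplus c}\ .
\]

\begin{lemma}\label{lem:closed}
Let $\Sigma$ be a closed $r$-spin surface, possibly disconnected or empty. The number $\Fc(\Sigma)$ is non-zero and determines $\Sigma$ up to diffeomorphism.
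\end{lemma}

\begin{proof}
We work in the unique factorisation domain $R=K[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]\subset\Cb$. A torus $T_d$ contributes the factor $c+f(d)$, which is a unit of $R$. A component of genus $n+1\ne1$ contributes
\begin{equation}\label{eq:fermat}
x_1^n+x_2^n+\delta\,x_3^n+w\ ,
\end{equation}
where $w\in K$ and $\delta=\pm1$ is the value of $\Ac$. By Proposition~\ref{prop:class}, the pair $(n,\delta)$ determines the component.

The element \eqref{eq:fermat} is irreducible in $R$. For $n\ge1$ its part of top degree defines a smooth projective plane curve and so is irreducible. The case $n=-1$ follows by applying the automorphism $x_i\mapsto x_i^{-1}$.

Elements with different $(n,\delta)$ are not associate. To see this, note that $x_1^n+x_2^n+\delta x_3^n$ is the only homogeneous part of \eqref{eq:fermat} with three terms. Multiplication by a unit rescales its coefficients and translates its exponents. The triangles $\{(n,0,0),(0,n,0),(0,0,n)\}$ for different $n$ are not translates of each other, and for equal $n$ a comparison of coefficients gives $\delta$.

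The factorisation of $\Fc(\Sigma)$ thus determines the components of genus other than one. Dividing by their values leaves $\prod_d(c+f(d))^{k_d}$, where $k_d$ is the number of components diffeomorphic to $T_d$. The prime $p_d$ divides $c+f(d')$ only for $d'=d$, so this product determines all $k_d$.
\end{proof}

\begin{theorem}\label{thm:faithful}
For $r\ge1$, the TFT $\Fc:\Bord{r}\to\SVect$ is extendable and faithful.
\end{theorem}

\begin{proof}
It is extendable by Lemma~\ref{lem:closure} and Proposition~\ref{prop:W}. Let $\Sigma:(\lambda_1,\dots,\lambda_b)\to\emptyset$ be any bordism. Let $\Sigma_0$ be the union of its closed components, and let $\Sigma_1,\dots,\Sigma_n$ be the other components. We recover $\Sigma$ from $\Fc(\Sigma)$ in three steps. In each state space of $\Fc$, let $v$ be the vector $1\in\Cb$ of the first summand $\Ec^1$, and let $v'$ be that of $\Ec^{x_1}$.

First insert $v$ on all boundary circles. The result is $\Fc(\Sigma_0)$. By Lemma~\ref{lem:closed} it is non-zero and determines $\Sigma_0$.

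Next insert $v'$ on a subset $J$ of the circles and $v$ on the rest. The result is non-zero exactly if $J$ is a union of sets $\partial\Sigma_i$. This determines the partition of the circles into the $\partial\Sigma_i$. For $J=\partial\Sigma_i$ the result is $\Fc(\Sigma_0)\,x_1^{-\chi(\Sigma_i)/2}$, which determines the genus of $\Sigma_i$.

Finally, insert arbitrary vectors from one summand $\Wc^m$ on $\partial\Sigma_i$, and $v$ elsewhere. This gives the multilinear form $\Fc(\Sigma_0)\,\Wc^m(\Sigma_i)$. By Theorem~\ref{thm:conn} these forms determine $\Sigma_i$.
\end{proof}

\subsection{Local TFTs and the framed case}\label{sec:local}

Let $r\ge0$ and let $\Zc$ be an $r$-spin TFT. By \eqref{eq:comm}, the even part of $\Zc_0$ is central in $\bigoplus_\lambda\Zc_\lambda$, and it is fixed by $N$. Its finitely many primitive idempotents therefore split the product, the pairing and $N$. So $\Zc$ is a finite direct sum of TFTs which are \textsl{local}, meaning that
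\[
\Zc_0=\Cb1\oplus\mathfrak n
\]
for a nilpotent graded ideal $\mathfrak n$. In a local TFT, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:local}
\varepsilon\big(h_{s,t}\,(a1+z)\big)=a\,\Zc(T(s,t))\qquad\text{for } a\in\Cb,\ z\in\mathfrak n\ .
\end{equation}

\begin{lemma}\label{lem:inv}
In a local TFT, a homogeneous element $x\in\Zc_\lambda$ either is invertible or satisfies $x\,\Zc_{-\lambda}\subset\mathfrak n$.
\end{lemma}

\begin{proof}
If $xy\notin\mathfrak n$ for a homogeneous $y\in\Zc_{-\lambda}$, then $xy$ is a unit and $x$ has a homogeneous right inverse. By \eqref{eq:comm} it also has a left inverse.
\end{proof}

\begin{theorem}\label{thm:framed}
No symmetric monoidal functor $\Bord{0}\to\SVect$ is faithful.
\end{theorem}

\begin{proof}
Split the given TFT into local summands. In each summand, the $\lambda\in\Zb$ for which the state space of degree $\lambda$ contains a homogeneous invertible element form a subgroup $n\Zb$ with $n\ge0$. Let $M\ge1$ be a common multiple of the numbers $2n$ over the summands with $n>0$.

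For $s\in\{M,2M\}$ let $\Sigma_s:(2M,-2M)\to\emptyset$ be the connected bordism of genus one obtained by glueing the one-holed torus $T(s,0)$, two pairs of pants and a disc according to the expression
\[
x\otimes y\longmapsto\varepsilon(h_{s,0}\,xy)\ .
\]
On $1\otimes1$, the map $\Wc^{2M}(\Sigma_s)$ takes the value $1$ for $s=M$ and $1-2M$ for $s=2M$. So $\Sigma_M\ne\Sigma_{2M}$ in $\Bord{0}$.

Now let $\Zc$ be one of the local summands. If $n=0$, then $xy\in\mathfrak n$ by Lemma~\ref{lem:inv}, and $\Zc$ vanishes on both bordisms by \eqref{eq:local}. If $n>0$, multiplication by the square of a homogeneous invertible element of $\Zc_n$ is an even isomorphism $\Zc_\lambda\cong\Zc_{\lambda+2n}$. Hence
\[
\Zc(T_M)=\sdim\Zc_{1-M}=\sdim\Zc_{1-2M}=\Zc(T_{2M})\ ,
\]
and \eqref{eq:local} gives $\Zc(\Sigma_M)=\Zc(\Sigma_{2M})$. As the two bordisms are connected, the direct sum also takes the same value on them.
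\end{proof}

\section{Partition functions}\label{sec:part}

In this section $r\ge1$ and we prove Theorem~\ref{intro:3}. The implication $2\Rightarrow1$ is trivial. We show $1\Rightarrow3$ in Section~\ref{sec:constraints} and $3\Rightarrow2$ in Section~\ref{sec:real}.

\subsection{Constraints on partition functions}\label{sec:constraints}

The next lemma is the $r$-spin version of a familiar dichotomy for commutative Frobenius algebras, compare \cite{KOK}. Its second case consists of the invertible theories of \cite{Sz2}.

\begin{lemma}\label{lem:dich}
For a local TFT $\Zc$ one of the following holds.
\begin{enumerate}
\item $\Zc$ vanishes on all closed connected surfaces of genus $g\ge2$.
\item $\Zc_0=\Cb$, and on closed surfaces of positive genus $\Zc$ agrees with $\Ec^x$ or with $\Ec^x\otimes\Ac$ for some $x\in\Cb^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no handle element is invertible, and let $h,h'$ be two of them. For $y\in\Zc_{-2}$ we have $h'y\in\mathfrak n$ by Lemma~\ref{lem:inv}, so $\varepsilon(hh'y)=0$ by \eqref{eq:local}. The pairing is perfect, so $hh'=0$. By Lemma~\ref{lem:trace}\,(2) we are in the first case.

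Suppose instead that some handle element $h$ is invertible. For $z\in\mathfrak n$ we have $\varepsilon(hz\,\Zc_0)=0$, so $hz=0$ and $z=0$. Thus $\Zc_0=\Cb$ and $\Zc_2=\Cb h$. By Lemma~\ref{lem:trace}\,(1), $\str(N|_{\Zc_1})=\sdim\Zc_0=1$, so there is a non-zero homogeneous $\vartheta\in\Zc_1$. It pairs non-trivially with some homogeneous $y\in\Zc_1$. Then $\vartheta y\in\Cb^\times h$, so $\vartheta$ is invertible and $\Zc_\lambda=\Cb\vartheta^\lambda$ for all $\lambda$.

Let $\pi$ be the parity of $\vartheta$. As $\vartheta^r\in\Zc_0$, we have $\pi=0$ if $r$ is odd. From $\Zc(T_d)=(-1)^{\pi(1-d)}$ we get $\Zc(T(s,t))=(-1)^{\pi(s+1)(t+1)}$. Hence
\[
h_{s,t}=(-1)^{\pi(s+1)(t+1)}h_0\ ,
\]
where $h_0\in\Zc_2$ is fixed by $\varepsilon(h_0)=1$. Put $r'=r/\gcd(r,2)$ and choose $x\in\Cb^\times$ with $h_0^{r'}=x^{r'}1$. By \eqref{eq:exist}, $r'$ divides $g-1$ for every closed connected $r$-spin surface, so $\varepsilon(h_0^g)=x^{g-1}$. Lemma~\ref{lem:trace}\,(2) now gives the second case.
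\end{proof}

Summing over the local summands of an arbitrary TFT $\Zc$ gives \eqref{eq:part2}.

To obtain \eqref{eq:part1}, let $\nu_\xi\in\Zb$ be the superdimension of the $\xi$-eigenspace of $N$ on $\Zc_1$. By Lemma~\ref{lem:trace}\,(1),
\[
\Zc(T_{\gcd(t,r)})=\sum_{\xi^r=1}\nu_\xi\,\xi^t\ .
\]
The left side does not change when $t$ is multiplied by a unit of $\Zb_r$. By uniqueness of Fourier coefficients, $\nu_\xi$ depends only on the order of $\xi$. By M\"obius inversion the right side is then an integer combination of the functions $\sum_{\xi^m=1}\xi^t=m[m\mid t]$ with $m\mid r$. This is \eqref{eq:part1}.

\subsection{Realisation by extendable TFTs}\label{sec:real}

\begin{lemma}\label{lem:D}
For every $n\in\Zb$ there is an extendable oriented TFT $\Dc^n$ with value $n$ on the torus and value $0$ on all closed connected surfaces of genus $g\ge2$.
\end{lemma}

\begin{proof}
Let $B$ be smooth and proper with $B^*\cong B$, and suppose that $\HH^*(B)$ is local of dimension greater than one. Theorem~\ref{thm:CH} for $r=1$ and Lemma~\ref{lem:dich} then give a TFT as required, with $n=\sdim\HH^*(B)$. We use three such algebras.

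By \cite{Dy}, the matrix factorisations of an isolated hypersurface singularity in two variables are Morita equivalent to a smooth and proper $\Zb_2$-graded dg algebra $B$ with $B^*\cong B$. Its Hochschild cohomology is the Jacobi algebra, in even degree. The singularities $x^3+y^2$ and $x^4+y^2$ give $n=2$ and $n=3$.

Let $X$ be the mirror quintic \cite{Ba}, a connected smooth projective threefold with trivial canonical bundle and Euler number $200$. Perfect complexes on $X$ are Morita equivalent to a smooth and proper dg algebra $B_X$ (see e.g.\ \cite{Or}), and $B_X^*\cong B_X[3]$ by Serre duality. So $B=B_X\otimes\Cl$ satisfies $B^*\cong B$. Since $\HH^*(\Cl)=\Cb$, we have $\HH^*(B)=\HH^*(X)$. By \cite{Sw},
\[
\HH^k(X)\cong\bigoplus_{p+q=k}H^p(X,\Lambda^qT_X)\cong\bigoplus_{p+q=k}H^p(X,\Omega_X^{3-q})\ .
\]
This algebra is non-negatively graded with $\HH^0(X)=\Cb$, hence local, and its superdimension is $-200$.

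Every integer is a sum of copies of $2$, $3$ and $-200$. The lemma follows by taking direct sums.
\end{proof}

Let $\varphi$ satisfy \eqref{eq:part1} and \eqref{eq:part2}. The TFT
\[
\Zc'=\bigoplus_i\Ec^{x_i}\oplus\bigoplus_j(\Ec^{y_j}\otimes\Ac)
\]
agrees with $\varphi$ in genus $g\ge2$. By Section~\ref{sec:constraints} its torus values also have the form \eqref{eq:part1}, so $\varphi(T_d)-\Zc'(T_d)=\sum_{m\mid d}m\,k_m$ with integers $k_m$. Put $k=\sum_{m\mid r}k_m$ and consider
\[
\Zc'\oplus\Dc^{k}\oplus\bigoplus_{2\le m\mid r}\big(\Dc^{-k_m}\otimes\Wc^m\big)\ .
\]
This TFT is extendable by Lemma~\ref{lem:closure}. The added summands vanish in genus $g\ge2$, and on $T_d$ they contribute
\[
k-\sum_{2\le m\mid r}k_m\big(1-m[m\mid d]\big)=\sum_{m\mid d}m\,k_m\ .
\]
Its partition function is therefore $\varphi$. This completes the proof of Theorem~\ref{intro:3}.

\appendix

\section{Proof of Proposition~\ref{prop:class} in genus zero and one}\label{app}

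Throughout, $r\ge0$. We write $\sim$ for equality in $\Bord{r}$ and $e_1,\dots,e_b$ for the standard basis of $\Zb_r^b$.

\subsection{Dehn twists}

We use two facts. First, the Dehn twist along a simple closed curve $\gamma$ changes the holonomy of a curve or arc $x$ by $\langle\gamma,x\rangle\,\zeta(\gamma)$, where $\langle\,,\rangle$ is the intersection number \cite[Lem.\,2.7]{Ra}. Second, the holonomies of the oriented boundary circles of a subsurface add up to its Euler characteristic, the $j$th boundary component of $\Sigma$ contributing $\lambda_j-1$. This is \eqref{eq:exist} applied to the subsurface.

For a non-empty subset $I\subset\{1,\dots,b\}$ put $\lambda_I=\sum_{j\in I}\lambda_j$ and $e_I=\sum_{j\in I}e_j$. Let $\gamma_I$ be a curve which, together with the boundary components in $I$, bounds a subsurface of genus zero. Then $\zeta(\gamma_I)=1-\lambda_I$. It has intersection number zero with closed curves, and $\langle\gamma_I,c_j\rangle=\pm([j\in I]-[b\in I])$ with a sign independent of $j$. Twisting along $\gamma_I$ therefore gives
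\begin{equation}\label{eq:move1}
(s,t;u)\sim\big(s,t;u+(1-\lambda_I)e_I\big)\ .
\end{equation}

\subsection{Genus zero}

The sphere has at most one $r$-spin structure, so let $b\ge1$. Let $G$ be the quotient of $\Zb_r^b$ by all elements $(1-\lambda_I)e_I$. By \eqref{eq:exist}, the relation for $I=\{1,\dots,b\}$ reads $\sum_je_j=0$. Let $v$ be the difference of the $u$-coordinates of two bordisms whose invariants agree. By \eqref{eq:move1} it suffices to show that $v=0$ in $G$. As $G$ is a finitely generated $\Zb_r$-module, it is enough to check this in $G/qG$ for every prime power $q=p^k$ dividing $r$.

Call $j$ \textsl{special} if $\lambda_j\equiv1\pmod p$. The relations for $|I|\le2$ are
\[
\lambda_je_j=e_j\qquad\text{and}\qquad\lambda_je_i+\lambda_ie_j=0\quad(i\ne j)\ .
\]
In $G/qG$ they have the following consequences. If $j$ is not special, then $e_j=0$ and $\lambda_je_i=0$ for all $i$. If $i\ne j$ are both special, then $\lambda_i\lambda_j(e_i+e_j)=0$, so $e_i=-e_j$. There are three cases.
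\begin{itemize}
\item At most one index is special. Then $\sum_je_j=0$ shows that $G/qG=0$.
\item Exactly two indices $i<j$ are special. Then $v=(v_i-v_j)e_i$. The element $e_i$ is annihilated by the greatest common divisor $m$ of $q$, $1-\lambda_i$, $1-\lambda_j$ and all remaining labels. Either $m=1$, or $(m,i,j)$ is cylindrical and $m\mid v_i-v_j$ because the twists agree. So $v=0$.
\item At least three indices are special. Then all special $e_j$ equal one element $e$ with $2e=0$. If $p$ is odd, $e=0$. If $p=2$, then $v=(\sum_jv_j\lambda_j)\,e$, which vanishes because the Arf invariants agree.
\end{itemize}

\subsection{Genus one}

Twists along $\alpha=\alpha_1$ and $\beta=\beta_1$ generate the linear action of $SL_2(\Zb)$ on $(s,t)$ and fix $u$. For $j<b$ let $\alpha'$ be a curve which bounds a pair of pants together with $\alpha$ and the $j$th boundary component, oriented parallel to $\alpha$. Then
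\[
\zeta(\alpha')=s\pm\lambda_j\ ,\quad
\langle\alpha',\alpha\rangle=0\ ,\quad
\langle\alpha',\beta\rangle=\langle\alpha,\beta\rangle\ ,\quad
\langle\alpha',c_l\rangle=\pm[l=j]\ .
\]
Opposite twists along $\alpha'$ and $\alpha$, in a suitable direction, thus add $\sigma_j\lambda_j$ to $t$ and $\lambda_j\pm s$ to $u_j$, for a fixed sign $\sigma_j$. Combined with \eqref{eq:move1} for $I=\{j\}$ this gives
\begin{equation}\label{eq:move2}
(s,t;u)\sim\big(s,\,t+\sigma_j\lambda_j;\,u+(1\pm s)e_j\big)\ .
\end{equation}
All these moves preserve the divisor $d$ and, for even $r$, the Arf invariant.

Using $SL_2(\Zb)$ we can arrange $s=0$, and then \eqref{eq:move2} lets us arrange $u=0$. Write $X_t$ for the morphism $(0,t;0)$, and choose integer representatives for $t$ and the labels. The element $-1\in SL_2(\Zb)$ gives
\[
X_t\sim(0,t+\sigma_j\lambda_j;e_j)\sim(0,-t-\sigma_j\lambda_j;e_j)\sim X_{-t-2\sigma_j\lambda_j}\sim X_{t+2\sigma_j\lambda_j}\ ,
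\]
so $X_t$ has period $2\lambda_j$ in $t$. With $k=1\pm t$ it follows that
\[
X_t\sim(t,0;0)\sim(t,2\sigma_j\lambda_j;2ke_j)\sim\big(0,\gcd(t,2\lambda_j);2ke_j\big)\sim X_{\gcd(t,2\lambda_j)}\ .
\]
We also have $X_t=(r,t;0)\sim X_{\gcd(t,r)}$. The labels add up to zero modulo $r$, so the indices $j<b$ suffice to give
\[
X_t\sim X_{\gcd(t,\ell')}\ ,\qquad\text{where }\ \ell'=\gcd(r,2\ell)\ .
\]
It remains to see that this class is determined by $d=\gcd(t,\ell)$ and the Arf invariant.
\begin{itemize}
\item If $r$ is odd, then $\ell'=\ell$ and $X_t\sim X_d$.
\item If $r$ is even and $\ell$ is odd, then $\ell'=2\ell$. The number $\gcd(t,2\ell)$ is determined by $d$ and $\Arf(X_t)=t+1\bmod2$.
\item If $\ell$ is even, apply \eqref{eq:move2} $1-\lambda_j$ times and then \eqref{eq:move1}. This shows that $X_t$ has period $\lambda_j(1-\lambda_j)$. As $\lambda_j^2$ is a multiple of $2\lambda_j$, it has period $\lambda_j$, and hence period $\ell$. Now $\gcd(t,\ell')$ is $d$ or $2d$. If it is $2d\ne0$, then $t/d$ is even and $\ell/d$ is odd, so $\gcd(t+\ell,\ell')=d$. In either case $X_t\sim X_d$.
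\end{itemize}
This completes the proof of Proposition~\ref{prop:class}.

\end{document}
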